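\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Comparison with arbitrary models for Ricci flow on the two-sphere]{Isoperimetric comparison with arbitrary axisymmetric models for normalized Ricci flow on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Bryan compared solutions of the normalized Ricci flow on the two-sphere with positively curved axisymmetric solutions. We extend this comparison to all axisymmetric solutions and settle the case of equality. The isoperimetric profile is replaced by a profile defined through filling areas of loops. This changes nothing when the model is positively curved, and an example shows that some change is necessary in general. As an application we identify the largest curvature that can develop from a metric of area $4\pi$ with $K\leq\kappa$. For $\kappa<2$ we obtain the sharp estimates $\int_0^\infty(\max K-1)\,dt\leq\frac12\log\frac1{2-\kappa}$ and $g(t)\geq(2-\kappa)g(0)$.
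\end{abstract}

\maketitle

\section{Introduction}

The normalized Ricci flow deforms every metric on the two-sphere to a round one. This was proved by Hamilton \cite{Ham1} for positive curvature and by Chow \cite{Chow} in general. Hamilton \cite{Ham2} later found a proof based on an isoperimetric estimate, and Andrews and Bryan \cite[Theorem 6]{AB} turned his estimate into a comparison principle: if the isoperimetric profile of a solution initially lies above the profile of the polar caps of a positively curved axisymmetric solution, then it does so at all later times. Taking the Rosenau solution as the model, they obtained an upper curvature bound which implies convergence directly.

The sign of the curvature enters their argument through topology. The differential inequality satisfied by the isoperimetric profile contains the Euler characteristic of an optimal region, and a strictly concave barrier forces that region to be a disc. Bryan \cite{Bryan} extended the method to all closed surfaces, and his comparison theorem assumes a strictly concave barrier for the same reason. Models with a neck are therefore excluded. Yet we shall see that, under an initial upper curvature bound, it is the metrics with a neck which develop the most curvature.

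In this paper we remove the restriction on the model. Simply deleting the curvature hypothesis gives a false statement (Theorem \ref{thm:example}). We work instead with the \emph{filling profile}, which records the best linear isoperimetric inequality for loops, not necessarily simple, that can be contracted within a given area. Our main result, Theorem \ref{thm:main}, is that this profile can be compared with \emph{every} axisymmetric solution. The comparison, and the curvature bound it implies, become strict at once unless the two solutions are isometric. A concave function lies below the filling profile exactly when it lies below the isoperimetric profile, so the theorem of Andrews and Bryan is a special case.

Since the model is now arbitrary, it can be fitted to the initial metric as closely as we wish. This gives a monotone quantity which controls the time integral of the maximum curvature (Theorem \ref{thm:monotone}). It also shows that, among metrics of area $4\pi$ with $K\leq\kappa$, the largest curvature at every later time is approached by dumbbells made from two round caps (Theorem \ref{thm:extremal}). For $\kappa<2$ we deduce
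$$
\int_0^\infty\big(\max K(\cdot,t)-1\big)\,dt\leq\frac12\log\frac1{2-\kappa},\qquad K\leq C\Big(1+\log\frac1{2-\kappa}\Big),
$$
where the first bound is sharp and the second is sharp up to the absolute constant $C$. By contrast, a Rosenau metric whose profile lies below those of all these initial metrics has maximum curvature at least $1/(2-\kappa)$. For $\kappa\geq2$ we find the exact time interval on which the curvature is controlled by $\kappa$, and the best bound up to a factor of four.

The variational calculation at a point of contact is that of \cite{Ham2,AB}, in the viscosity form used in \cite{Bryan}. What has to be added is a proof that an extremal loop is regular and obeys the Gauss--Bonnet formula of a disc. For this we use a spherical version of a theorem of Fasy, Karako\c{c} and Wenk \cite{FKW}, who showed that a plane curve can be contracted with least area by cutting it into boundaries of immersed discs. We prove the version we need with van Kampen diagrams; for the link between filling areas and words see \cite{Bridson,Nie}.

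\section{Notation and preliminary results}

Throughout, $M=S^2$, metrics are smooth and have area $4\pi$, and $K$ is the Gauss curvature. A \emph{solution} is a solution of
$$
\frac{\partial g}{\partial t}=-2(K-1)g .
$$
We use the theorem of \cite{Ham1,Chow} that every solution exists for all $t\geq0$ and converges smoothly to a metric with $K=1$. For $0<\xi<1$, the isoperimetric profile $h(\xi)$ is the least perimeter of a region of area $4\pi\xi$. We write
$$
m=\min\{\xi,1-\xi\},\qquad q=\xi(1-\xi).
$$
We also use Bol's inequality \cite{Bol}, \cite[\S2]{BZ}: a Riemannian disc $D$ with piecewise smooth boundary and $K\leq\kappa$ satisfies $|\partial D|^2\geq4\pi|D|-\kappa|D|^2$.

A \emph{loop} is a Lipschitz map $\gamma:S^1\to M$. Let $L(\gamma)$ be its length, and let $4\pi\alpha(\gamma)$ be the infimum of the areas, counted with multiplicity, of its Lipschitz extensions to the disc. The \emph{filling profile} is
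\begin{equation}\label{eq:H}
H(\xi)=\xi\,\inf\left\{\frac{L(\gamma)}{\alpha(\gamma)}:\ 0<\alpha(\gamma)\leq\xi\right\},\qquad 0<\xi\leq\tfrac12,
\end{equation}
extended to $(0,1)$ by $H(1-\xi)=H(\xi)$. Thus $H(\xi)/\xi$ is nonincreasing, and $L(\gamma)\geq H(\alpha(\gamma))$ if $0<\alpha(\gamma)\leq\frac12$. In calculations we use
$$
P=(H/4\pi)^2 .
$$

The following properties of $\alpha$ are elementary. If $\gamma$ is cut at a multiple point into loops $\gamma_1,\gamma_2$, then $\alpha(\gamma)\leq\alpha(\gamma_1)+\alpha(\gamma_2)$. We say that $\gamma$ \emph{splits} if equality holds for some such cut. Replacing an arc of small length $r$ by a minimizing geodesic changes $\alpha$ by $O(r^2)$. Joining nearby loops by short geodesics shows that $\alpha$ is continuous under uniform convergence of loops of bounded length, jointly with the metric. Finally, if $\gamma$ bounds a $2$-chain of signed area $4\pi S$, then $\alpha(\gamma)\geq\operatorname{dist}(S,\ZZ)$, because the signed area of a $2$-cycle lies in $4\pi\ZZ$. In particular, the boundary of an immersed disc of area $4\pi S\leq2\pi$ has $\alpha=S$.

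Call a loop \emph{generic} if it is a piecewise smooth regular curve without cusps, whose multiple points are finitely many transverse double points away from its corners. Every loop is a uniform limit of generic loops with converging lengths. Cutting a generic loop at a double point gives two generic loops with fewer double points. By repeated cutting and approximation, an inequality $L\geq c\alpha$ which holds for simple generic loops holds for all loops. Hence the infimum defining $H(\frac12)$ may be taken over simple generic loops, and
\begin{equation}\label{eq:cheeger}
L(\gamma)\geq2H(\tfrac12)\,\alpha(\gamma)\qquad\text{for every loop }\gamma.
\end{equation}

\begin{proposition}\label{prop:split}
A generic loop $\gamma$ with $\alpha(\gamma)<1$ either splits or bounds an immersed disc of area $4\pi\alpha(\gamma)$.
\end{proposition}

\begin{proof}
Triangulate $M$ so that $\gamma$ is an edge path. A \emph{diagram} for $\gamma$ is the complement $\Delta$ of one open face $O$ in a cell decomposition of a sphere, together with a map $\Delta\to M$ which takes open cells homeomorphically to open simplices and takes the boundary circuit of $O$ to $\gamma$. Its area is the sum of the areas of the images of its triangles. By van Kampen's lemma \cite{Bridson,LS}, if $\gamma$ is homotopic in the $1$-skeleton to a product of conjugates of boundaries of triangles, then it has a diagram using at most those triangles.

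Every diagram gives an extension of $\gamma$ with the same area. Conversely, let $f$ be a Lipschitz extension. By the area formula we can choose in each open triangle $T$ a point with finitely many preimages, say $n_T$, at all of which $f$ has an invertible derivative, so that $\sum n_T|T|\leq\operatorname{Area}(f)$. Remove small discs about the preimages, and retract the complement of the chosen points onto the $1$-skeleton. This expresses $\gamma$ as a product of conjugates in which $\partial T$ or its inverse occurs $n_T$ times. So the least area of a diagram is $4\pi\alpha(\gamma)$.

Suppose that $\gamma$ does not split, and let $\Delta$ be any diagram of least area. If its boundary circuit visited a vertex twice, that vertex would divide $\Delta$ into two diagrams and $\gamma$ would split. So $\Delta$ is a closed disc. Adjacent triangles of $\Delta$ have different images, since otherwise they could be cancelled. The map $\Delta\to M$ is therefore locally injective away from the vertices. The link of a vertex $\tilde p$ over $p$ is a circle or an arc, immersed in the link of $p$. Call $\tilde p$ \emph{branched} if this immersion is not injective; in that case every triangle at $p$ is covered by $\Delta$. It remains to exclude branched vertices.

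Let $\tilde p$ be branched. If it is interior, then over any edge $pp'$ there are two distinct edges $e_1,e_2$ issuing from $\tilde p$. If it is on the boundary, there is such a pair in which $e_1$ is the outgoing boundary edge. The other endpoints of $e_1$ and $e_2$ are distinct, for otherwise we could delete the part of $\Delta$ which they enclose and reduce the area. Slit the sphere $\Delta\cup O$ along the arc $e_1\cup e_2$, and close the resulting quadrilateral in the other way, so that the two endpoints over $p'$ are identified. We obtain a diagram for $\gamma$ with the same triangles. It again has least area, and it has a branched vertex over $p'$, since two edges at that vertex have the same image. If $e_1$ was the outgoing boundary edge, this vertex is the next one on the boundary circuit.

Thus an interior branched vertex can be moved along any edge path in $M$ until it reaches the boundary of the diagram, and a branched boundary vertex can be moved all the way around $\gamma$. In either case we can produce a branched vertex over any prescribed vertex of $\gamma$. But $\alpha(\gamma)<1$, so some triangle is not covered. The number of sheets changes only across $\gamma$, so some uncovered triangle has a vertex on $\gamma$. This is a contradiction.
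\end{proof}

We shall use this through the following criterion.

\begin{proposition}\label{prop:criterion}
Let $\psi\geq0$ be continuous on $(0,\frac12]$, with $\psi(\xi)/\xi$ nonincreasing. If $|\partial D|\geq\psi(|D|/4\pi)$ for every immersed disc $D$ with generic boundary and $|D|\leq2\pi$, then $H\geq\psi$ on $(0,\frac12]$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:split} and induction, a generic loop with $\alpha\leq\frac12$ can be cut into boundaries of immersed discs of areas $4\pi\alpha_j$, with $\sum\alpha_j=\alpha$. Then $L\geq\sum\psi(\alpha_j)\geq\psi(\alpha)$. By approximation $L\geq\psi(\alpha)$ for all loops with $0<\alpha<\frac12$. This gives the result for $\xi<\frac12$, and at $\xi=\frac12$ only generic loops need be considered.
\end{proof}

\begin{theorem}\label{thm:basic}
If $\kappa=\max K$, then $P\geq m-\kappa m^2$ on $(0,1)$, and
\begin{equation}\label{eq:expansion}
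P(\xi)=\xi-\kappa\xi^2+O(\xi^3)\qquad\text{as }\xi\to0 .
\end{equation}
The infimum in \eqref{eq:H} is positive and is attained. Along a solution, $P$ is lower semicontinuous in $(\xi,t)$.
\end{theorem}

\begin{proof}
The lower bound follows from Bol's inequality and Proposition \ref{prop:criterion}. Small geodesic discs about a maximum point of $K$ satisfy $|\partial D|^2=4\pi|D|-\kappa|D|^2+O(|D|^3)$, which gives \eqref{eq:expansion}. Loops with $0<\alpha\leq\frac12$ and $L\leq C\alpha$ have bounded length, and their values of $\alpha$ are bounded away from zero because $L^2\geq(4\pi)^2(\alpha-\kappa\alpha^2)$. These bounds are uniform on compact time intervals. The remaining assertions follow from the Arzel\`a--Ascoli theorem, the continuity of $\alpha$ and the lower semicontinuity of length.
\end{proof}

The next result relates the two profiles.

\begin{theorem}\label{thm:relation}
Let $\varphi$ be positive and continuous on $(0,1)$, and tend to zero at the endpoints.
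\begin{enumerate}
\item If $H\geq\varphi$, then $|\partial D|\geq\varphi(|D|/4\pi)$ for every smoothly embedded disc $D$.
\item If $\varphi(\xi)/\xi$ and $\varphi(1-\xi)/\xi$ are nonincreasing on $(0,\frac12]$, then $h\geq\varphi$ implies $H\geq\varphi$.
\item If $\varphi$ is concave, then $h\geq\varphi$ if and only if $H\geq\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because $4\pi\alpha(\partial D)$ is the area of the smaller side of $\partial D$. For (2), put $\psi(\xi)=\max\{\varphi(\xi),\varphi(1-\xi)\}$, so that $h\geq\psi$. Given an immersed disc as in Proposition \ref{prop:criterion}, let $\Omega_j$ be the set which it covers at least $j$ times. Then
$$
|\partial D|=\sum_j|\partial\Omega_j|\geq\sum_j\psi(|\Omega_j|/4\pi)\geq\psi(|D|/4\pi),
$$
and Proposition \ref{prop:criterion} applies.

One direction of (3) follows from (2). For the other, let $\Omega$ be a smooth region of area $4\pi\xi$. Each of its boundary curves bounds a disc on the side of $\Omega$, of area $4\pi\xi_j$ say, and $\sum\xi_j\equiv\xi$ modulo $1$. Both $\varphi(\xi)$ and $\varphi(1-\xi)$ are subadditive by concavity, so the $1$-periodic extension of $\varphi$ is subadditive. By (1), $|\partial\Omega|\geq\sum\varphi(\xi_j)\geq\varphi(\xi)$.
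\end{proof}

Finally we describe the extremal loops. Suppose that a $2$-chain $Z_\gamma$ with boundary $\gamma$ has been chosen. For $\sigma$ near $\gamma$, let $Z_\sigma$ be obtained by adding the homotopy from $\gamma$ to $\sigma$ along short geodesics. Along a solution, let $4\pi S_t(\sigma)$ be the signed area of $Z_\sigma$, and $L_t(\sigma)$ the length of $\sigma$, at time $t$. We write $k$ for geodesic curvature.

\begin{theorem}\label{thm:extremalloop}
Let $g(t)$ be a solution and $0<\xi_0\leq\frac12$. Suppose that $H(\xi,t_0)\geq H(\xi_0,t_0)-C|\xi-\xi_0|$ for $\xi$ near $\xi_0$. Then at time $t_0$ the infimum defining $H(\xi_0)$ is attained by a $C^1$ immersed loop $\gamma$, and $Z_\gamma$ can be chosen so that $S_{t_0}(\gamma)=\alpha(\gamma)$ and
\begin{equation}\label{eq:nearby}
L_t(\sigma)\geq H(S_t(\sigma),t)
\end{equation}
for all $\sigma$ which are $C^1$-close to $\gamma$ and all $t$ close to $t_0$. If such a $\sigma$ is smooth, then
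\begin{equation}\label{eq:GB}
\int_{Z_\sigma}K\,d\mu+\int_\sigma k\,ds=2\pi .
\end{equation}
\end{theorem}

\begin{proof}
We work at time $t_0$ and put $c=H(\xi_0)/\xi_0$. By the compactness in the proof of Theorem \ref{thm:basic}, we can choose a minimizer $\gamma$ for which $b=\alpha(\gamma)$ is least. Every loop $\sigma$ with $\alpha(\sigma)$ near $b$ satisfies
$$
L(\sigma)\geq L(\gamma)-C|\alpha(\sigma)-b| .
$$
Indeed, $L(\sigma)\geq c\alpha(\sigma)$ if $\alpha(\sigma)\leq\xi_0$, and also if $\xi_0=\frac12$ by \eqref{eq:cheeger}. In the remaining case $b=\xi_0<\frac12$, and we use the hypothesis on $H$.

Parametrize $\gamma$ by arc length and embed $M$ isometrically in a Euclidean space. Replacing an arc of small length $r$ by a geodesic shows that its endpoints are at distance at least $r-Cr^2$, in $M$ and hence also in the Euclidean space. So the mean square oscillation of $\dot\gamma$ over the arc is at most $Cr$. By Campanato's criterion $\dot\gamma$ is H\"older continuous, and $\gamma$ is a $C^1$ immersion.

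There is no way to cut $\gamma$ into loops $\gamma_1,\gamma_2$ of positive length with $\alpha(\gamma_1)+\alpha(\gamma_2)\geq b$ and $L(\gamma_i)\geq c\alpha(\gamma_i)$. For then equality would hold throughout, and $\gamma_1$ would be a minimizer with $0<\alpha(\gamma_1)<b$. If $b=\frac12$, this observation and \eqref{eq:cheeger} show that $\gamma$ is embedded. We take $Z_\gamma$ to be the disc which it bounds positively, and \eqref{eq:nearby} and \eqref{eq:GB} follow.

Now let $b<\frac12$. Suppose that generic loops which split converge to $\gamma$ in $C^1$. Since $\gamma$ is an immersion, the lengths of their pieces are bounded below. In the limit $\gamma$ is cut into loops of positive length with $\alpha(\gamma_1)+\alpha(\gamma_2)=b$, which we have just excluded. By Proposition \ref{prop:split}, every generic $\sigma$ which is $C^1$-close to $\gamma$ therefore bounds an immersed disc $D_\sigma$ of area $4\pi\alpha(\sigma)$.

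Choose one such loop very close to $\gamma$, reverse the direction of the loops if necessary so that its disc is positively oriented, and define $Z_\gamma$ by adding the short homotopy to this disc. For generic $\sigma$ near $\gamma$, the number $S_{t_0}(\sigma)\mp\alpha(\sigma)$ is an integer, with the sign determined by the orientation of $D_\sigma$. Both terms are close to $b\in(0,\frac12)$. So $D_\sigma$ is positively oriented and the cycle $Z_\sigma-D_\sigma$ has degree zero. Hence \eqref{eq:GB} is the Gauss--Bonnet formula for $D_\sigma$. Moreover, for $t$ near $t_0$ the area of $D_\sigma$ is $4\pi S_t(\sigma)<2\pi$, so $\alpha(\sigma)=S_t(\sigma)$ at time $t$. Both identities extend to nongeneric $\sigma$ by continuity, and the second gives \eqref{eq:nearby}.
\end{proof}

\section{A comparison theorem for the filling profile}

Primes will denote derivatives in $\xi$. Define
$$
F[v]=vv''-(v')^2+2v+(1-2\xi)v' .
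$$
We first show that $P$ is a viscosity supersolution of $v_t=F[v]$ along every solution. No concavity is required of the test function.

\begin{theorem}\label{thm:viscosity}
Let $t_0>0$, and let $v$ be smooth near $(\xi_0,t_0)$. Suppose that $v\leq P$ at nearby points with $t\leq t_0$, with equality at $(\xi_0,t_0)$. Then $v_t\geq F[v]$ at $(\xi_0,t_0)$.

If equality holds and $\xi_0\leq\frac12$, then $(M,g(t_0))$ contains a smooth closed immersed curve of length $4\pi\sqrt v$ along which $k=v'/(2\sqrt v)$ and $K=-v''/2$, where $v$ and its derivatives are evaluated at $(\xi_0,t_0)$.
\end{theorem}

\begin{proof}
By symmetry we may assume that $\xi_0\leq\frac12$. Let $\gamma$ be given by Theorem \ref{thm:extremalloop}, and let $b=S_{t_0}(\gamma)$.

Suppose first that $b=\xi_0$, and put $\varphi=4\pi\sqrt v$. By \eqref{eq:nearby},
$$
L_t(\sigma)-\varphi(S_t(\sigma),t)\geq0
$$
for $(\sigma,t)$ near $(\gamma,t_0)$ with $t\leq t_0$, and equality holds at $(\gamma,t_0)$. The first variation shows that $\gamma$ has constant geodesic curvature $k=\varphi'/4\pi=v'/(2\sqrt v)$ in the weak sense. So $\gamma$ is smooth, and $\int_\gamma k\,ds=2\pi v'$. The second variation with normal speed $\eta$ is the nonnegative form
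$$
Q(\eta,\eta)=\int_\gamma\big(\eta_s^2-(K+k^2)\eta^2\big)\,ds-\frac{\varphi''}{(4\pi)^2}\Big(\int_\gamma\eta\,ds\Big)^2 .
$$
Since $\varphi\varphi''/(4\pi)^2=v''/2-k^2$, we have
\begin{equation}\label{eq:Q}
Q(1,\eta)=-\int_\gamma\big(K+\tfrac12v''\big)\eta\,ds .
\end{equation}
In particular the average $\bar K$ of $K$ along $\gamma$ is at most $-v''/2$. The flow equation and \eqref{eq:GB} give
\begin{align*}
\partial_tL_t(\gamma)&=(1-\bar K)L_t(\gamma),\\
\partial_tS_t(\gamma)&=-\frac1{2\pi}\int_{Z_\gamma}(K-1)\,d\mu=2\xi_0-1+v'
\end{align*}
at $t=t_0$. The time derivative of $(L_t(\gamma)/4\pi)^2-v(S_t(\gamma),t)$ at $t_0$ is nonpositive, so
$$
v_t\geq2v(1-\bar K)-v'(2\xi_0-1+v')\geq F[v].
$$
If equality holds then $Q(1,1)=0$. As $Q$ is nonnegative, $Q(1,\eta)=0$ for all $\eta$, and \eqref{eq:Q} gives $K=-v''/2$ along $\gamma$.

Now suppose that $b<\xi_0$. Put $a(t)=v(\xi_0,t)/\xi_0^2$ and $w=a(t)\xi^2$. Since $P/\xi^2$ is nonincreasing, $w\leq P$ near $(b,t_0)$ for $t\leq t_0$. Also $(L_{t_0}(\gamma)/4\pi)^2=w(b,t_0)$. The calculation above therefore applies to $\gamma$ and $w$ at $(b,t_0)$. Because $F[w]=\xi^2(-2a^2-2a+2a/\xi)$, it gives
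$$
a_t\geq-2a^2-2a+\frac{2a}b>-2a^2-2a+\frac{2a}{\xi_0}.
$$
Thus $v_t=w_t>F[w]$ at $(\xi_0,t_0)$. On the other hand, using $\gamma$ as a competitor shows that $v\leq P\leq w$ near $\xi_0$ at time $t_0$, with equality at $\xi_0$. Hence $F[w]\geq F[v]$ there, and the required inequality is strict.
\end{proof}

\begin{theorem}\label{thm:barrier}
Let $v$ be a smooth solution of $v_t=F[v]$ on $[0,1]\times[0,T]$, not necessarily positive, with $v\leq m+Cm^2$ for some $C$. If $P\geq v$ at $t=0$, then $P\geq v$ for $0\leq t\leq T$.
\end{theorem}

\begin{proof}
Fix $C_0>\max|v''|$. For $\lambda_0\in(0,1)$ let $\lambda(t)$ solve $\lambda_t=-C_0\lambda(1-\lambda)$ with $\lambda(0)=\lambda_0$. Wherever $v>0$,
\begin{equation}\label{eq:strict}
(\lambda v)_t-F[\lambda v]=\lambda(1-\lambda)\big(vv''-(v')^2-C_0v\big)<0 .
\end{equation}
By Theorem \ref{thm:basic}, $P\geq m-C_1m^2$ and $P\geq cm$ on $(0,1)\times[0,T]$, for some $C_1$ and $c>0$. So $P\geq\lambda v$ everywhere when $\lambda_0$ is small. Let $\lambda_*$ be the supremum of the values of $\lambda_0$ for which this holds, and suppose that $\lambda_*<1$.

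For $\lambda_0$ slightly larger than $\lambda_*$, the points where $P<\lambda v$ stay away from $\xi=0$ and $\xi=1$. By lower semicontinuity, for $\lambda_0=\lambda_*$ the function $\lambda v$ touches $P$ from below at some point. There $v>0$, and $t>0$ by the initial inequality. Now \eqref{eq:strict} contradicts Theorem \ref{thm:viscosity}. So $\lambda_*=1$, which proves the result.
\end{proof}

We next describe the models. Let $4\pi\xi$ be the area of a cap about one pole of an axisymmetric metric. The metric can then be written as
$$
\tilde g=\frac{d\xi^2}{v}+4v\,d\theta^2,\qquad 0\leq\theta\leq2\pi,
$$
where $v$ is smooth on $[0,1]$ and positive in the interior, with $v(0)=v(1)=0$ and $v'(0)=-v'(1)=1$. Conversely, every such $v$ defines a smooth metric of area $4\pi$. We call $v$ a \emph{model function}. The curvature of the metric is $\tilde K=-v''/2$, and its caps have perimeter $\varphi=4\pi\sqrt v$, which we call the \emph{cap profile}. Under the flow $v_t=F[v]$. This is \cite[Theorem 4]{AB} written in terms of $v$, and it is the calculation in Theorem \ref{thm:viscosity} applied to the caps. We denote the curvatures at the poles by $\tilde K_0(t)$ and $\tilde K_1(t)$.

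\begin{theorem}\label{thm:main}
Let $g(t)$ be any solution, and let $\tilde g(t)$ be any axisymmetric solution, with cap profile $\varphi$. If $H_{g(0)}\geq\varphi(\cdot,0)$, then for all $t\geq0$ and $\xi\in(0,1)$,
\begin{equation}\label{eq:main}
H_{g(t)}(\xi)\geq\varphi(\xi,t)\qquad\text{and}\qquad\max K(\cdot,t)\leq\min\{\tilde K_0(t),\tilde K_1(t)\}.
\end{equation}
Both inequalities are strict for all $t>0$, unless $g(t)$ is isometric to $\tilde g(t)$ for every $t$.
\end{theorem}

If $\tilde g$ has positive curvature, then $\varphi$ is concave at each time. By Theorem \ref{thm:relation}(3) we may then replace $H$ by $h$ in both hypothesis and conclusion, and we recover \cite[Theorem 6]{AB}. More generally, the hypothesis can be checked with $h$ whenever $\varphi(\cdot,0)$ satisfies the condition in Theorem \ref{thm:relation}(2).

\begin{proof}
The first inequality is Theorem \ref{thm:barrier}. The second follows from \eqref{eq:expansion}, since $v=\xi-\tilde K_0\xi^2+O(\xi^3)$, and similarly at $\xi=1$. Suppose that equality holds in one of them at a time $t_0>0$.

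We claim that $P=v$ for all $t<t_0$. If $P>v$ somewhere at a time $t_1<t_0$, then by lower semicontinuity we can add a small bump to $v(\cdot,t_1)$ and obtain a larger model function which still lies below $P$. Let $\hat v$ be its evolution, and write $\hat v-v=q^2z$ and $\hat v=aq$. The functions $z$ and $a>0$ are smooth on $[0,1]$, and $a=1$ at the endpoints. Subtracting the two equations gives
$$
(q^2z)_t=\hat v\,(q^2z)''+(q'-\hat v'-v')(q^2z)'+(v''+2)q^2z .
$$
The function $aq'+q'-\hat v'-v'$ vanishes at the endpoints, so this takes the form
$$
z_t=a\,(qz''+3q'z')+\beta_1qz'+\beta_0z
$$
with $\beta_0,\beta_1$ smooth on $[0,1]$. Now $qz''+3q'z'$ is the Laplacian of $z$ on the unit sphere $S^6$, if $\xi=\sin^2(r/2)$ and $r$ is the distance from a pole. The strong maximum principle on $S^6$ gives $z>0$ on $[0,1]$ for $t>t_1$. So at time $t_0$ the new model has a strictly larger cap profile than $\tilde g$, and strictly smaller curvature at both poles. Since \eqref{eq:main} also holds for the new model, we have a contradiction. This proves the claim.

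Fix a time in $(0,t_0)$. Both metrics are then real analytic \cite{Bando}. If $\tilde K$ is constant, then $K\leq1$, and both metrics are round by the Gauss--Bonnet theorem. Otherwise, by Sard's theorem there is an open interval $I\subset(0,\frac12)$ such that $\tilde K'\neq0$ on $I$ and $\tilde K(I)$ consists of regular values of $K$. The set $K^{-1}(\tilde K(I))$ is a finite union of annuli, each analytically foliated by circles $c_\xi$ on which $K=\tilde K(\xi)$.

By the claim, the equality case of Theorem \ref{thm:viscosity} provides a curve for each $\xi\in I$, and this curve covers one of the circles. For uncountably many $\xi$ it lies in the same annulus and has the same degree and direction. By analyticity, every leaf $c_\xi$ of that annulus has constant geodesic curvature $k(\xi)=v'/(2\sqrt v)$, and $4\pi\sqrt v$ is an integer multiple of its length. The normal speed $\eta$ of the leaves satisfies
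$$
\eta_{ss}+(\tilde K+k^2)\eta=-k'=\frac{\tilde K+k^2}{\sqrt v}.
$$
The homogeneous equation has a nonzero solution of period $4\pi\sqrt v$ only if $4v(\tilde K+k^2)=(v')^2-2vv''$ is the square of an integer. This function of $\xi$ has derivative $4v\tilde K'\neq0$. Hence $\eta=1/\sqrt v$ for all but countably many $\xi\in I$, and so for all of them.

The leaves are thus parallel, with the same spacing and geodesic curvatures as the parallels of $\tilde g$. It follows that the two metrics have isometric open subsets. Being complete, simply connected and analytic, they are isometric \cite[Chapter VI, \S6]{KN}. This holds at each time in $(0,t_0)$, hence at later times by uniqueness, and at $t=0$ by taking a limit of isometries.
\end{proof}

Optimizing over the model gives an estimate in which no model appears. Define
$$
\MM(g)=\int_0^1\Big(\frac1{P}-\frac1q\Big)\,d\xi .
$$
The integrand is bounded, by Theorem \ref{thm:basic}.

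\begin{theorem}\label{thm:monotone}
Along every solution,
$$
\MM(g(t))+4\int_0^t(\max K-1)\,dt
$$
is nonincreasing, and $4\int_0^\infty(\max K-1)\,dt\leq\MM(g(0))$.
\end{theorem}

\begin{proof}
For a model function put $\MM[v]=\int_0^1(1/v-1/q)\,d\xi$. The equation $v_t=F[v]$ is the conservation law
$$
\Big(\frac1v\Big)_t=\Big(\frac{1-2\xi-v'}{v}\Big)'.
$$
The quotient on the right tends to $2(\tilde K_0-1)$ at $\xi=0$ and to $-2(\tilde K_1-1)$ at $\xi=1$. Therefore
\begin{equation}\label{eq:identity}
\MM[v(t)]+2\int_0^t(\tilde K_0+\tilde K_1-2)\,dt=\MM[v(0)].
\end{equation}
Also $\MM[v(t)]\to0$ as $t\to\infty$, because $|v-q|\leq m^2\max|\tilde K-1|$.

By Theorem \ref{thm:basic} there is a model function $v_1\leq P(\cdot,0)$. The difference is lower semicontinuous and nonnegative, so it is an increasing limit of nonnegative smooth functions with compact support in $(0,1)$. Hence there are model functions $v_n$ increasing to $P(\cdot,0)$, and $\MM[v_n]\to\MM(g(0))$. Apply Theorem \ref{thm:main} and \eqref{eq:identity} to the evolution of each $v_n$, and let $n\to\infty$. This gives the last assertion, and shows that the quantity in the theorem never exceeds its initial value. Since we may start at any time, it is nonincreasing.
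\end{proof}

\section{Comparison with dumbbell solutions}

For $\kappa>1$ let
$$
\Lambda_\kappa(t)=\sup\big\{\max K(\cdot,t):\ g\text{ is a solution with }K(\cdot,0)\leq\kappa\big\}.
$$
Define $B(\xi)=m-\kappa m^2$ where $m\leq1/\kappa$, and $B(\xi)=0$ elsewhere; we use this formula for all real $\xi$. The function $B+\kappa\xi^2$ is convex, and it is affine on each of the two half-lines where $m<m_0=\min\{\frac12,\frac1\kappa\}$. For small $\delta$, take an even mollifier $\rho_\delta\geq0$ supported in $[-\delta,\delta]$ and set
$$
v_\delta=\rho_\delta*(B+\kappa\xi^2)-\kappa\xi^2 .
$$
This is a symmetric model function with curvature at most $\kappa$. It satisfies $v_\delta\geq B$, with equality where $m\leq m_0-\delta$, and it converges uniformly to $B$ as $\delta\to0$. The metric consists of two caps of constant curvature $\kappa$ joined by a neck. We call its evolution $v_\delta(\xi,t)$ a \emph{dumbbell solution}, and write $K_\delta(t)$ for its curvature at the poles.

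\begin{theorem}\label{thm:extremal}
If $g(t)$ is a solution with $K(\cdot,0)\leq\kappa$, then for all sufficiently small $\delta$ we have $P\geq v_\delta$ and $K\leq K_\delta$ at all times. Consequently
$$
\Lambda_\kappa(t)=\lim_{\delta\to0}K_\delta(t)\qquad\text{for every }t\geq0 .
$$
\end{theorem}

\begin{proof}
At $t=0$ we have $P\geq B$ by Theorem \ref{thm:basic}. We claim that $P>B$ on $[m_0,1-m_0]$. This is clear for $\kappa\geq2$, since $B$ vanishes there. Let $\kappa<2$ and suppose that $P(\frac12)=B(\frac12)$. Theorem \ref{thm:extremalloop} applies with $\xi_0=\frac12$, and the loop $\gamma$ has $\alpha(\gamma)=\frac12$ because $B/\xi^2$ is strictly decreasing. The one-sided derivatives of $B$ at $\frac12$ are $1-\kappa$ and $\kappa-1$. So \eqref{eq:nearby} gives
$$
L(\sigma)\geq L(\gamma)+c\,|S_0(\sigma)-\tfrac12|
$$
for $\sigma$ near $\gamma$, with $c>0$. Move $\gamma$ by a smooth vector field transverse to it. Then $L$ and $S_0$ are differentiable and $S_0$ has nonzero derivative, which is incompatible with this inequality. The claim follows.

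By lower semicontinuity, $P(\cdot,0)\geq v_\delta(\cdot,0)$ for small $\delta$, and Theorem \ref{thm:main} gives the first assertion. Thus $\Lambda_\kappa\leq\liminf K_\delta$, while $K_\delta\leq\Lambda_\kappa$ by definition.
\end{proof}

We do not have a closed formula for this limit, but its time integral and its order of magnitude can be found. It is convenient to pass to the unnormalized flow $\E^{-2t}g(t)$, by putting
$$
\tau=\tfrac12(1-\E^{-2t}),\qquad x=\tau+\E^{-2t}\xi,\qquad V(x,\tau)=\E^{-2t}v(\xi,t).
$$
The equation $v_t=F[v]$ becomes
\begin{equation}\label{eq:V}
V_\tau=VV_{xx}-V_x^2,\qquad \tau\leq x\leq1-\tau .
\end{equation}
For a dumbbell solution the maximum principle gives $V\leq1$. The curvature of an unnormalized flow is at least $-1/(2\tau)$, so $V_{xx}\leq1/\tau$.

We need two elementary observations. The first is a local mass estimate of the kind used in \cite{HP}. The function $U=1/V\geq1$ satisfies $U_\tau=(\log U)_{xx}$. For $\zeta\in C_c^\infty((\tau_1,1-\tau_1))$ and $\tau\leq\tau_1$, let $E(\tau)=\int\zeta^4U\,dx$. Since $|(\zeta^4)_{xx}|\leq C_\zeta\zeta^2$ and $0\leq\log U\leq\sqrt U$, we have $|E_\tau|\leq C_\zeta\sqrt E$. Hence
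\begin{equation}\label{eq:mass}
\big|\sqrt{E(\tau_1)}-\sqrt{E(0)}\big|\leq C_\zeta .
\end{equation}
The second is that if $f(0)=0$, $f'(0)=1$ and $f''$ is nondecreasing on $[0,a]$, then for any constant $A$,
\begin{equation}\label{eq:parabola}
f(a)\leq a-Aa^2\quad\Longrightarrow\quad f(y)\leq y-Ay^2\ \text{ on }[0,a].
\end{equation}
This holds because $(y-f(y))/y^2=-\int_0^1(1-u)f''(uy)\,du$ is nonincreasing.

\begin{theorem}\label{thm:large}
Let $\kappa\geq2$ and $\tau=\frac12(1-\E^{-2t})$. If $\tau\geq1/\kappa$ then $\Lambda_\kappa(t)=\infty$. If $\tau<1/\kappa$ then
$$
\frac{\kappa}{2(1-\kappa\tau)^2}\leq\E^{2t}\Lambda_\kappa(t)\leq\frac{2\kappa}{(1-\kappa\tau)^2}.
$$
In particular $\E^{2t}\leq\Lambda_2(t)\leq4\E^{2t}$.
\end{theorem}

\begin{proof}
For the upper bound we use the shrinking solitons with one cone point (see \cite{Ham1}). Let $\beta>0$, $T=1/(\kappa(1+\beta))$ and $y=x-\tau$. Direct substitution shows that
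$$
W=\beta(1+\beta)(T-\tau)\Big(1-\exp\frac{-y}{\beta(T-\tau)}\Big)-\beta y
$$
solves \eqref{eq:V} for $\tau<T$. It satisfies $W\leq y$, and it is negative for $y\geq1/\kappa-\tau$, in particular near $x=1-\tau$. By \eqref{eq:parabola} with $a=1/\kappa$, we have $W\leq B$ at $\tau=0$. So Theorem \ref{thm:barrier} applies to any solution with $K(\cdot,0)\leq\kappa$. Comparing the expansions at $y=0$ gives
$$
\E^{2t}\Lambda_\kappa(t)\leq\frac{1+\beta}{2\beta(T-\tau)}.
$$
Given $\tau<1/\kappa$, choose $\beta/(1+\beta)=(1-\kappa\tau)/2$. Then $T-\tau=(1-\kappa\tau)/(2\kappa)$, and the upper bound follows.

The lower bound is clear at $\tau=0$. Fix $\tau>0$ and $x_0\in[\frac1\kappa,\frac12]$ with $d=x_0-\tau>0$, and let $V_\delta$ correspond to $v_\delta$. The function $1/B$ is not integrable on any neighbourhood of $x_0$. So if $\zeta$ is supported near $x_0$ and $\zeta(x_0)\neq0$, then $E(0)\to\infty$ as $\delta\to0$, and $E(\tau)\to\infty$ by \eqref{eq:mass}. Hence there are points $x_\delta\to x_0$ with $V_\delta(x_\delta,\tau)\to0$. Since $V_\delta\geq0$ and $\partial_x^2V_\delta\leq1/\tau$, the first derivatives at these points also tend to zero, and
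$$
\limsup_{\delta\to0}V_\delta(x,\tau)\leq\frac{(x-x_0)^2}{2\tau}.
$$
Integrating the upper curvature bound twice gives $V_\delta(\tau+y,\tau)\geq y-\E^{2t}\Lambda_\kappa(t)y^2$. With $y=d^2/x_0$ we obtain
$$
\E^{2t}\Lambda_\kappa(t)\geq\frac1y-\frac{(d-y)^2}{2\tau y^2}=\frac{2x_0-\tau}{2d^2}\geq\frac{x_0}{2d^2}.
$$
Take $x_0=1/\kappa$ if $\tau<1/\kappa$, and let $x_0$ decrease to $\tau$ otherwise.
\end{proof}

The unnormalized time $1/\kappa$ is twice the time for which the maximum principle controls the curvature. The quadratic rate of blow-up is the one known for maximal solutions on the plane \cite{DH}.

\begin{theorem}\label{thm:small}
Let $1<\kappa<2$. Then
\begin{equation}\label{eq:integral}
\int_0^\infty(\Lambda_\kappa(t)-1)\,dt=\frac12\log\frac1{2-\kappa}.
\end{equation}
Every solution with $K(\cdot,0)\leq\kappa$ satisfies $g(t)\geq(2-\kappa)g(0)$ for all $t$, and the constant $2-\kappa$ is best possible. Moreover, with $N=1+\log\frac1{2-\kappa}$ and an absolute constant $C$,
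$$
C^{-1}N\leq\sup_{t\geq0}\Lambda_\kappa(t)\leq CN .
$$
\end{theorem}

\begin{proof}
By \eqref{eq:identity}, as $\delta\to0$,
\begin{align*}
4\int_0^\infty(K_\delta-1)\,dt=\MM[v_\delta(0)]\to{}&2\int_0^{1/2}\Big(\frac1{\xi(1-\kappa\xi)}-\frac1{\xi(1-\xi)}\Big)d\xi\\
&=2\log\frac1{2-\kappa}.
\end{align*}
Theorem \ref{thm:extremal}, applied to the round solution, shows that $K_\delta\geq1$ for small $\delta$. Since $K_\delta\leq\Lambda_\kappa$ and $K_\delta\to\Lambda_\kappa$, Fatou's lemma gives \eqref{eq:integral}. The bound on the metric follows from $g(t)=\exp\big(-2\int_0^t(K-1)\,dt\big)g(0)$. At the poles of the dumbbells this factor tends to $2-\kappa$ when first $t\to\infty$ and then $\delta\to0$.

For the pointwise bound, note that $\Lambda_\kappa\leq\Lambda_2\leq4\E^{2t}$. Consider a dumbbell at the time $t_1=\frac12\log2$, when $\tau=\frac14$. At this time $-16\leq v_\delta''\leq2$, so $v_\delta\geq m-8m^2$. Since $\int_{1/4}^{3/4}dx/B\leq CN$ and $dx/V=d\xi/v$, the estimate \eqref{eq:mass} with a fixed cut-off function gives
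$$
\int_{1/32}^{31/32}\frac{d\xi}{v_\delta(\xi,t_1)}\leq CN .
$$
For $\xi_1\in[\frac1{16},\frac{15}{16}]$ we have $v_\delta(\xi)\leq v_\delta(\xi_1)+(\xi-\xi_1)^2$ on at least one side of $\xi_1$. The integral bound therefore forces $v_\delta(\xi_1,t_1)\geq1/(CN^2)$.

We now compare with the Rosenau solution, as in \cite{AB}. Its model functions are
$$
R_s(\xi)=\frac{\sinh(s\xi)\sinh(s(1-\xi))}{s\sinh s},
$$
where $s$ decays like $\E^{-2t}$ under the flow, and its curvature at the poles is $s\coth s\leq1+s$. We have $R_s\leq1/(2s)$, and $R_s''$ is increasing on $[0,\frac12]$. If $s\geq16$, then \eqref{eq:parabola} gives $R_s\leq m-8m^2$ where $m\leq\frac1{16}$. So $R_s\leq v_\delta(\cdot,t_1)$ on $[0,1]$ for $s=CN^2$, with $C$ independent of $\delta$ and $\kappa$. Theorems \ref{thm:extremal} and \ref{thm:main} now give
$$
\Lambda_\kappa(t)-1\leq\min\{4\E^{2t},CN^2\E^{-2t}\}
$$
for $t\geq t_1$, and this also holds for $t\leq t_1$ if $C$ is large. Hence $\sup\Lambda_\kappa\leq CN$. Combining the same inequality with \eqref{eq:integral}, we find
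$$
\frac{N-1}2\leq(\sup\Lambda_\kappa)^{1/2}\int_0^\infty\min\{2\E^t,CN\E^{-t}\}\,dt\leq C\,(N\sup\Lambda_\kappa)^{1/2}.
$$
As $\Lambda_\kappa\geq1$, this proves the lower bound.
\end{proof}

These lower bounds conflict with the estimate $\max K(\cdot,t)-1\leq(\max K(\cdot,0)-1)\E^{-2t}$ asserted in \cite{Simple}. That estimate can be seen directly to fail for the dumbbells, where $\partial_tK=2\kappa(\kappa-1)>0$ at the poles when $t=0$.

\section{Failure of comparison for the isoperimetric profile}

We finish by showing that $H$ cannot be replaced by $h$ in Theorem \ref{thm:main}. In the example an optimal region is an annulus.

\begin{theorem}\label{thm:example}
There are a solution $g(t)$, an axisymmetric solution with cap profile $\varphi$, and $\xi_1\in(0,1)$, such that $h_{g(0)}\geq\varphi(\cdot,0)$ but $h_{g(t)}(\xi_1)<\varphi(\xi_1,t)$ for all small $t>0$.
\end{theorem}

\begin{proof}
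Choose symmetric model functions $u_\varepsilon$ equal to $\varepsilon^2+(\xi-\frac12)^2$ on the collar $|\xi-\frac12|\leq\frac14$, and converging smoothly as $\varepsilon\to0$ to a function which is positive on $(0,1)\setminus\{\frac12\}$. Let $g(0)$ be the metric defined by $u_\varepsilon$. It has $K=-1$ on the collar. The symmetric band of area $4\pi a$ about the equator has perimeter $\psi(a)=4\pi\sqrt{4\varepsilon^2+a^2}$ for $a\leq\frac12$. We claim that $h(a)=\psi(a)$ for $a\in[\varepsilon/2,2\varepsilon]$, if $\varepsilon$ is small. The constants below do not depend on $\varepsilon$.

Let $\Omega$ have area $4\pi a$ and perimeter at most $\psi(a)\leq C\varepsilon$. A boundary curve of length $L$ which meets the set $|\xi-\frac12|\geq\frac18$ bounds a disc of area at most $CL^2$, since the metrics converge smoothly near that set. By Bol's inequality, so does a curve which is contractible in the collar. Let $\ell$ be the total length of the curves of these two kinds.

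The remaining boundary curves $\gamma_1,\dots,\gamma_n$ wind once around the collar. Put $y_j=\frac1{2\pi}\int_{\gamma_j}(\xi-\frac12)\,d\theta$. The two sides of $\gamma_j$ have areas $4\pi(\frac12\pm y_j)$, and
$$
L(\gamma_j)\geq2\int_{\gamma_j}\sqrt{\varepsilon^2+(\xi-\tfrac12)^2}\,|d\theta|\geq4\pi\sqrt{\varepsilon^2+y_j^2}.
$$
As in the proof of Theorem \ref{thm:relation}, $a\equiv\frac n2+\sum\pm y_j+O(\ell^2)$ modulo $1$. Since $a$, $\ell$ and $\sum|y_j|$ are $O(\varepsilon)$, it follows that $n$ is even and $a\leq\sum|y_j|+C\ell^2$. In particular $n\geq2$. By the triangle inequality in the plane,
$$
|\partial\Omega|\geq\ell+\psi\Big(\sum|y_j|\Big)\geq\psi(a)+\ell-C\ell^2\geq\psi(a).
$$
This proves the claim.

Fix such an $\varepsilon$ and put $\xi_1=\varepsilon$. The function $(h/4\pi)^2$ is positive and continuous, and it is at least $m-C'm^2$ near the endpoints \cite[Theorem 2]{AB}. A partition of unity therefore gives a model function $v\leq(h/4\pi)^2$ which equals $(\psi/4\pi)^2$ near $\xi_1$. Let $v$ and $u_\varepsilon$ evolve, and put $\varphi=4\pi\sqrt v$.

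The symmetric bands show that $(h_{g(t)}/4\pi)^2\leq w$, where $w(\xi,t)=4u_\varepsilon(\frac{1+\xi}2,t)$. The equation for $u_\varepsilon$ gives $w_t=F[w]-w'$. At $t=0$ we have $w=v$ near $\xi_1$, and $w'(\xi_1)=2\xi_1>0$. So $w_t<v_t$ at $(\xi_1,0)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and P. Bryan, \emph{Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 419--428. Theorem numbers refer to arXiv:0908.3606.

\bibitem{Bando} S. Bando, \emph{Real analyticity of solutions of Hamilton's equation}, Math. Z. \textbf{195} (1987), 93--97.

\bibitem{Bol} G. Bol, \emph{Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen}, Jahresber. Deutsch. Math.-Verein. \textbf{51} (1941), 219--257.

\bibitem{Bridson} M. R. Bridson, \emph{The geometry of the word problem}, Invitations to Geometry and Topology, Oxford Univ. Press, 2002, 29--91.

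\bibitem{Bryan} P. Bryan, \emph{Curvature bounds via an isoperimetric comparison for Ricci flow on surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 729--757.

\bibitem{BZ} Yu. D. Burago and V. A. Zalgaller, \emph{Geometric Inequalities}, Springer, 1988.

\bibitem{Chow} B. Chow, \emph{The Ricci flow on the $2$-sphere}, J. Differential Geom. \textbf{33} (1991), 325--334.

\bibitem{DH} P. Daskalopoulos and R. S. Hamilton, \emph{Geometric estimates for the logarithmic fast diffusion equation}, Comm. Anal. Geom. \textbf{12} (2004), 143--164.

\bibitem{FKW} B. T. Fasy, S. Karako\c{c} and C. Wenk, \emph{On minimum area homotopies of normal curves in the plane}, arXiv:1707.02251.

\bibitem{Ham1} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Mathematics and General Relativity, Contemp. Math. \textbf{71}, Amer. Math. Soc., 1988, 237--262.

\bibitem{Ham2} R. S. Hamilton, \emph{An isoperimetric estimate for the Ricci flow on the two-sphere}, Modern Methods in Complex Analysis, Ann. of Math. Stud. \textbf{137}, Princeton Univ. Press, 1995, 191--200.

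\bibitem{HP} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Nie} Z. Nie, \emph{On the minimum area of null homotopies of curves traced twice}, arXiv:1412.0101.

\bibitem{Simple} \emph{A simple Ricci flow proof of the uniformization theorem}, arXiv:2404.01980.

\end{thebibliography}

\end{document}
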